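\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\oU}{\mathrm{U}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\GO}{\mathrm{G}/\mathrm{O}}
\newcommand{\Ofr}{\Omega^{\mathrm{fr}}_n}
\newcommand{\Ok}{\Omega^{\langle k\rangle}_n}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{nthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

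\begin{document}

\title{Realising inertia groups via the stable $J$-homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which groups of homotopy spheres are inertia groups of closed stably parallelisable manifolds of even dimension $n\ge6$. In particular, in these dimensions every $2$-group of homotopy spheres is the inertia group of a closed manifold.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{inertia group} of a closed connected oriented smooth manifold $M$ of dimension $n\ge5$ is the subgroup
\[I(M)=\{\Sigma\in\Theta_n\mid M\sharp\Sigma\cong M\}\]
of the group of homotopy $n$-spheres \cite{KM}, where $\cong$ denotes orientation-preserving diffeomorphism. It measures the difference between classifying manifolds up to diffeomorphism and up to connected sum with homotopy spheres. The \emph{realisation problem} asks which subgroups of $\Theta_n$ are inertia groups.

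For stably parallelisable manifolds, the study of $I(M)$ goes back to Wall \cite{Wall} and Kosinski \cite{Kosinski}, who showed that it vanishes if $M$ is $(k-1)$-connected of dimension $2k$. It also vanishes for products of standard spheres \cite{Schultz}, but Kawakubo \cite{Kawakubo} found a homotopy sphere with $I(S^3\times\Sigma^{10})=\Theta_{13}$. Without conditions on the tangent bundle, Winkelnkemper \cite{Winkelnkemper} realised the full group $\Theta_n$ in every dimension. Wilkens \cite{Wilkens} pointed out that the known inertia groups tended to be extreme, and gave intermediate examples in dimensions $7$ and $15$. More recently, Burklund, Hahn, and Senger \cite{BHS} proved a vanishing theorem in the metastable range, and work of Senger--Zhang \cite{SZ} and Nagy \cite{Nagy} completed the calculation for all $(k-1)$-connected $2k$-manifolds.

In this note, we solve the realisation problem for stably parallelisable manifolds of even dimension. The answer involves the \emph{stable $J$-homomorphism}
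\[\lambda_*\colon\pi_n^s(\SO)\lra\pi_n\bfS,\]
which extends the classical homomorphism $J\colon\pi_n\SO\to\pi_n\bfS$ to the stable homotopy groups of the space $\SO$. For $n$ even, the Pontryagin--Thom construction embeds $\Theta_n$ into $\pi_n\bfS/\im(J)$ \cite{KM}, and we write $\Theta_n^J\subset\Theta_n$ for the preimage of $\im(\lambda_*)/\im(J)$.

\begin{nthm}Let $n\ge6$ be even and let $A\subset\Theta_n$ be a subgroup.
\begin{enumerate}
\item There is a closed connected stably parallelisable $n$-manifold $M$ with $I(M)=A$ if and only if $A\subset\Theta_n^J$.
\item If $A$ is a $2$-group, then such an $M$ always exists, and it can be chosen so that $\pi_1M$ is an elementary abelian $2$-group.
\end{enumerate}
\end{nthm}

\begin{nrem}\
\begin{enumerate}
\item The second part solves the unrestricted realisation problem at the prime $2$ in all even dimensions $n\ge6$. It solves it completely when $\Theta_n$ is a $2$-group, for instance for $n=18,22,32,34$.
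\item The necessity of the condition $A\subset\Theta_n^J$ is elementary. That $\Theta_n^J$ contains the $2$-torsion of $\Theta_n$ follows from the Kahn--Priddy theorem \cite{KP}, whose interpretation in terms of changes of framing appears in \cite{Ray}. What is new is the existence of $M$, and in particular the control over \emph{all} diffeomorphisms $M\cong M\sharp\Sigma$ that is needed to obtain exactly the prescribed subgroup.
\item The condition is not vacuous: Knapp \cite{Knapp78,Knapp79} showed that for primes $p\ge5$ the even-dimensional class $\beta_{p+1}$ is not in the image of $\lambda_*$.
\item Fundamental groups cannot be avoided. As we explain at the end, $\Theta_{18}$ has a subgroup of order $2$ that is not the inertia group of any simply connected manifold.
\end{enumerate}
\end{nrem}

\section{The construction}

Throughout, $n=2k\ge6$. Manifolds are smooth, closed, and oriented, and diffeomorphisms preserve orientations. Spaces are connected pointed CW complexes, and $\pi^s_*$ denotes reduced stable homotopy.

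\subsection{Changing framings}
The framed bordism group of a space $X$ splits as
\[\Ofr(X)=\pi_n\bfS\oplus\pi_n^s(X).\]
We write $\epsilon$ for the projection to the coefficient group, in this and other bordism theories. The classes of a homotopy sphere $\Sigma$ with its various stable framings form a coset of $\im(J)\subset\pi_n\bfS$, and we call them the \emph{framed classes} of $\Sigma$. Note that $\im(J)$ has order at most $2$, since $n$ is even.

Let $J\colon\SO\to\SG=\Omega^\infty_1\bfS$ be the usual map. For $g\colon X\to\SO$, let $j(g)\colon\Sigma^\infty X\to\bfS$ be adjoint to $J\circ g-1$. The stable $J$-homomorphism is induced by $\lambda=j(\id_\SO)$. The group $[X,\SO]$ acts on $\Ofr(X)$ by changing framings, and under the Pontryagin--Thom isomorphism this action is the cap product
\begin{equation}\label{cap}g\cdot z=z\cap(1+j(g)).\end{equation}
If $X$ is a suspension, its reduced diagonal is nullhomotopic, so in this case
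\begin{equation}\label{susp}j(gg')=j(g)+j(g')\quad\text{and}\quad g\cdot z=z+j(g)_*z\quad\text{for }z\in\pi_n^s(X).\end{equation}

\begin{lem}\label{necessary}If $M$ is connected and stably parallelisable, then $I(M)\subset\Theta_n^J$.\end{lem}
\begin{proof}Choose stable framings of $M$ and of $\Sigma\in I(M)$, and let $x$ be the resulting framed class of $\Sigma$. Pulling back along a diffeomorphism $M\cong M\sharp\Sigma$ gives a second framing of $M$, which differs from the first by some $g\colon M\to\SO$. Let $[M]\in\pi_n^s(M)$ be the reduced part of the class of $\id_M$. Then \eqref{cap} gives $x=j(g)_*[M]=\lambda_*g_*[M]$.\end{proof}

We also need a truncated version of this action. Let $\mathrm{BO}\langle k\rangle\to\mathrm{BSO}$ be the $k$-connected cover. This is a principal fibration whose fibre is the Postnikov truncation
\[F=\tau_{\le k-1}\SO,\]
an infinite loop space. A \emph{$k$-structure} on a manifold $M$ is a vertical homotopy class of lifts of its stable normal bundle to $\mathrm{BO}\langle k\rangle$. Any two $k$-structures differ by an element of $[M,F]$. The group $[X,F]$ acts additively on the associated bordism group $\Ok(X)$, compatibly with the action of $[X,\SO]$ on $\Ofr(X)$. We use the same symbol for a framed bordism class and its image in $\Ok(X)$. Both actions satisfy
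\begin{equation}\label{projection}g\cdot h_*z=h_*\big((g\circ h)\cdot z\big)\end{equation}
for maps $h\colon X'\to X$. In particular, they fix the coefficient groups pointwise.

\subsection{Reduction to bordism}
Write $W_r=\sharp^r(S^k\times S^k)$. We use the following case of Kreck's stable classification theorem \cite[Thm\,C, Sect.\,4]{Kreck}, in which the normal $(k-1)$-type is $\tau_{\le k-1}X\times\mathrm{BO}\langle k\rangle$.

\begin{thm}[Kreck]\label{kreck}Let $M_0$ and $M_1$ be $n$-manifolds with the same Euler characteristic, equipped with $k$-structures and $k$-connected maps to $X$. If they represent the same class in $\Ok(X)$, then $M_0\sharp W_r\cong M_1\sharp W_r$ for all large $r$.\end{thm}

A homotopy $n$-sphere $\Sigma$ has a unique $k$-structure, so it defines a class $[\Sigma]\in\Ok$. This is the image of any of its framed classes.

\begin{lem}\label{injective}The homomorphism $\Theta_n\to\Ok$ is injective.\end{lem}
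\begin{proof}If $[\Sigma]=0$, then $\Sigma\in I(W_r)$ for some $r$ by Theorem~\ref{kreck}. But stably parallelisable $(k-1)$-connected $2k$-manifolds have trivial inertia group \cite{Wall,Kosinski}.\end{proof}

In \cite{SZ,Nagy}, Kreck's theory is used to identify inertia groups with kernels of maps from $\Theta_n$ to bordism groups. In our situation this kernel is zero, and the inertia comes instead from symmetries of the normal type.

\begin{prop}\label{criterion}Let $X$ be a space with finite skeleta and fundamental group $\pi$, and let $c\colon X\to B\pi$ be the canonical map. Let $m\in\Ofr(X)$, and let $A\subset\Theta_n$ be a subgroup with the following two properties.
\begin{enumerate}[label=(\alph*)]
\item The group $A$ is generated by spheres that have a framed class $x$ with
\[\varphi_*(\gamma\cdot m)=m+x\]
for some $\gamma\in[X,\SO]$ and some homotopy equivalence $\varphi\colon X\to X$.
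\item If $\Sigma\in\Theta_n$, $g\in[X,F]$, and $\alpha\in\mathrm{Aut}(\pi)$ satisfy
\[c_*(g\cdot m)=\alpha_*c_*m+[\Sigma]\quad\text{in }\Ok(B\pi),\]
then $\Sigma\in A$.
\end{enumerate}
Then there is a connected stably parallelisable $n$-manifold $M$ with $\pi_1M\cong\pi$ and $I(M)=A$.
\end{prop}

\begin{proof}By surgery below the middle dimension \cite[Cor.\,1]{Kreck}, the class $m$ is represented by a framed manifold $M_0$ with a $k$-connected map $f_0\colon M_0\to X$. Let $\Sigma$ be a generator as in (a). The class $m+x$ is represented by a $k$-connected map $M_0\sharp\Sigma\to X$. The class $\varphi_*(\gamma\cdot m)$ is represented by the $k$-connected map $\varphi\circ f_0$ and another framing of $M_0$. By Theorem~\ref{kreck}, we have $\Sigma\in I(M_0\sharp W_r)$ for large $r$. As $A$ is finite, $M=M_0\sharp W_r$ satisfies $A\subset I(M)$ for large $r$. Giving $W_r$ a bounding framing, $M$ still represents $m$ by a $k$-connected map $f\colon M\to X$.

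Conversely, let $h\colon M\to M\sharp\Sigma$ be a diffeomorphism. With the connected sum $k$-structure and the map $f'\colon M\sharp\Sigma\to X$ induced by $f$, the target represents $m+[\Sigma]$. The pullback of its $k$-structure along $h$ differs from that of $M$ by an element of $[M,F]$. This element has the form $g\circ f$ with $g\in[X,F]$, because $f$ is $k$-connected and $\pi_iF=0$ for $i\ge k$. Moreover, $cf$ and $cf'h$ both induce isomorphisms on fundamental groups, so $cf\simeq B\alpha\circ cf'h$ for some $\alpha\in\mathrm{Aut}(\pi)$. It follows that
\[c_*(g\cdot m)=\alpha_*(c_*m+[\Sigma])=\alpha_*c_*m+[\Sigma],\]
so $\Sigma\in A$ by (b).\end{proof}

\subsection{Spheres of $2$-power order}
For a line $\ell\in\RP^\infty$, let $r_\ell$ be the reflection that negates $\ell$ and fixes $\ell^\perp$. Define $\rho\colon\RP^\infty\to\SO$ by $\rho(\ell)=r_\ell r_{\ell_0}$, where $\ell_0$ is the base point. Let $t\colon\pi_n^s(\RP^\infty)\to\pi_n\bfS$ be the transfer of the double cover $S^\infty\to\RP^\infty$. By the Kahn--Priddy theorem \cite{KP}, the image of $t$ is the $2$-primary subgroup.

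\begin{lem}\label{reflection}We have $[\RP^\infty,F]=\{1,\rho\}$, and $\rho\cdot y=t(y)-y$ for all $y\in\pi_n^s(\RP^\infty)$.\end{lem}

\begin{proof}In the Atiyah--Hirzebruch spectral sequence, the groups contributing to $[\RP^\infty,F]$ are $\oH^i(\RP^\infty;\pi_i\SO)$ for $1\le i\le k-1$. They vanish unless $i\equiv0,1\pmod 8$, in which case they are generated by $a^i$, where $a$ generates $\oH^1(\RP^\infty;\bfZ/2)$. For such $i\ge8$, the differential
\[d_2\colon\oH^{i-2}(\RP^\infty;\pi_{i-1}\SO)\lra\oH^i(\RP^\infty;\pi_i\SO)\]
is $\Sq^2$, preceded by reduction modulo $2$ if $i\equiv0\pmod8$. It is onto, since $a^{i-2}$ has an integral lift for $i$ even and $\Sq^2a^{i-2}=\binom{i-2}{2}a^i=a^i$. Only $i=1$ remains, and $\rho$ is nontrivial on fundamental groups. This proves the first claim.

The stable cohomotopy class of $\ell\mapsto r_\ell$ is that of the fibrewise map $-1$ on the compactified tautological line bundle. It is therefore induced from the element of the Burnside ring of $C_2$ represented by the map $-1$ on the sign representation sphere. This map has degree $-1$, and degree $1$ on fixed points, so the element is $1-[C_2]$. Multiplying by the constant reflection gives $1+j(\rho)=[C_2]-1$. The cap product with $[C_2]$ is the transfer to $S^\infty$ followed by the projection back to $\RP^\infty$, so it sends $y$ to $t(y)\in\pi_n\bfS$. Now apply \eqref{cap}.\end{proof}

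If $2y=0$, then $\rho\cdot y=y+t(y)$, which is the equation required in Proposition~\ref{criterion}(a). In general there is an error term $-2y$, which we cancel by an inclusion--exclusion argument. Consider the $\bfF_2$-vector space
\[V=\bigoplus_{i=0}^n\bfF_2[\bfZ/2^i].\]
Let $\varphi\colon V\to V$ be the automorphism that shifts the basis of each summand by $1$, and let $e_i$ be the basis vector $0\in\bfZ/2^i$ of the $i$th summand. Let $b\colon V\to\bfF_2$ be the linear form that is $1$ on each $e_i$ and $0$ on all other basis vectors, and set $\gamma=\rho\circ Bb\colon BV\to\SO$.

\begin{prop}\label{two}For every $x\in\pi_n\bfS$ of $2$-power order there is a class $m_x\in\Ofr(BV)$ such that
\begin{enumerate}
\item $\varphi_*(\gamma\cdot m_x)=m_x+x$, and
\item $\epsilon(g\cdot m_x-m_x)\in\Ok$ is a multiple of $x$ for every $g\in[BV,F]$.
\end{enumerate}
\end{prop}

\begin{proof}Choose $y\in\pi_n^s(\RP^\infty)$ with $t(y)=x$. A vector $v\in V$ defines a map $\RP^\infty\to BV$, and we write $y_v\in\pi_n^s(BV)$ for the image of $y$ under it. Note that $y_0=0$. For $S\subset\{0,\dots,n\}$, put $e_S=\sum_{i\in S}e_i$. We claim that
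\begin{equation}\label{alternating}\sum_{S\neq\varnothing}(-1)^{|S|}\,y_{e_S}=0.\end{equation}
To see this, let $p_S$ be the self-map of $(\RP^\infty)^{n+1}$ that replaces the coordinates outside $S$ by the base point. Then $y_{e_S}$ is obtained from $y$ by applying the diagonal, then $p_S$, and then the map $(\RP^\infty)^{n+1}\to BV$ defined by $e_0,\dots,e_n$. Up to sign, the stable map $\sum_S(-1)^{|S|}p_S$ is the projection of $(\bfS\vee\Sigma^\infty\RP^\infty)^{\wedge(n+1)}$ onto the summand $(\Sigma^\infty\RP^\infty)^{\wedge(n+1)}$. This summand is $n$-connected, which proves \eqref{alternating}.

Now consider the automorphism $\Phi(z)=\varphi_*(\gamma\cdot z)$ of $\Ofr(BV)$. By \eqref{projection} and Lemma~\ref{reflection}, it satisfies
\[\Phi(x)=x\quad\text{and}\quad\Phi(y_v)=\begin{cases}y_{\varphi v}&\text{if }b(v)=0,\\x-y_{\varphi v}&\text{if }b(v)=1.\end{cases}\]
For $S\ne\varnothing$, put $N_S=2^{\max S}$. Then $\varphi^{N_S}e_S=e_S$, and
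\[\sum_{l=0}^{N_S-1}b(\varphi^le_S)=\sum_{i\in S}2^{\max S-i}=1\in\bfF_2.\]
The second case of the formula for $\Phi$ thus occurs an odd number of times in the first $N_S$ steps, so $\Phi^{N_S}(y_{e_S})=x-y_{e_S}$. Define
\[m_x=\sum_{S\ne\varnothing}(-1)^{|S|+1}\sum_{l=0}^{N_S-1}\Phi^l(y_{e_S}).\]
Telescoping and using \eqref{alternating}, we obtain
\[\Phi(m_x)-m_x=\sum_{S\ne\varnothing}(-1)^{|S|+1}(x-2y_{e_S})=x,\]
which is (i).

For (ii), observe that $m_x$ is an integral linear combination of $x$ and the classes $y_v$. By \eqref{projection} and Lemma~\ref{reflection}, any $g\in[BV,F]$ fixes $x$ and sends each $y_v$ to either $y_v$ or $x-y_v$. As $\epsilon(y_v)=0$, the claim follows.\end{proof}

\subsection{The stable $J$-homomorphism away from $2$}
At odd primes, suspensions take the place of $\RP^\infty$. The first lemma below is known; it belongs to the circle of results of James \cite{James}, Becker--Schultz \cite{BS}, and Knapp \cite{Knapp79} on the circle transfer. We include a proof. Regard $\oU(r)$ as a subgroup of $\SO$, and let $R\colon S^1\wedge\CP^{r-1}_+\to\oU(r)$ send $(z,\ell)$ to the map that multiplies $\ell$ by $z$ and fixes $\ell^\perp$.

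\begin{lem}\label{james}For every map $g\colon N\to\oU(r)$, the stable map $j(g)$ factors through $j(R)$.\end{lem}

\begin{proof}Let $D\subset\bfC^r$ be the unit disc and consider
\[h\colon N\times[0,1]\times D\lra D/\partial D=S^{2r},\qquad h(p,s,v)=(1-s)v+s\,g(p)v.\]
The restriction of $h$ to $v\in\partial D$ commutes with the action of $\oU(1)$ by scalars, and takes the base point as its value if $s\in\{0,1\}$ or if $p$ is the base point. It thus defines a pointed family, parametrised by $N\wedge S^1$, of sections of the fibrewise compactification of the bundle $\xi=(\partial D\times\bfC^r)/\oU(1)$ over $\CP^{r-1}$. This gives a stable map $N\wedge S^1\wedge\Th(-\xi)\to\bfS$. As $\xi\cong T\CP^{r-1}\oplus\bfC$, Atiyah duality turns it into a map
\[\theta(g)\colon\Sigma^\infty N\lra\Sigma^\infty S^1\wedge\CP^{r-1}_+.\]
The bundle $\xi$ is canonically trivial over $\partial D$. Together with the collapse map $S^{2r}=\partial([0,1]\times D)\to S^1\wedge\partial D_+$, this yields a map $\bfS\to S^1\wedge\Th(-\xi)$. Its dual $T\colon\Sigma^\infty S^1\wedge\CP^{r-1}_+\to\bfS$ does not depend on $g$.

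The restriction of $h$ to $N_+\wedge\partial([0,1]\times D)$ is nullhomotopic, since it extends over $N_+\wedge([0,1]\times D)$. It factors through the collapse of $\{0,1\}\times\partial D$, so stably it is the sum of the contributions of the two ends and of the side of the cylinder. With suitable orientations, these are $1+j(g)$, $-1$, and $-T\theta(g)$. Hence $j(g)=T\theta(g)$.

For $g=R$, the vector $(1-s)v+sR(z,\ell)v$ with $v\in\partial D$ vanishes exactly if $z=-1$, $s=1/2$, and $v\in\ell$. It does so transversally: the derivatives in $s$ and $z$ span $\ell$, and those in the directions of $v$ orthogonal to $\ell$ span $\ell^\perp$. The Thom class of $\xi$ therefore pulls back, up to sign, to the double suspension of the Poincar\'e dual of the diagonal of $\CP^{r-1}\times\CP^{r-1}$. So $\theta(R)$ induces $\pm\id$ on homology and is an equivalence. We conclude that $j(g)=j(R)\,\theta(R)^{-1}\theta(g)$.\end{proof}

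\begin{lem}\label{lens}If $x\in\im(\lambda_*)\subset\pi_n\bfS$ has odd order, then $x=j(\gamma)_*y$ for some odd $q$, some map $\gamma\colon\Sigma B(\bfZ/q)\to\SO$, and some $y\in\pi_n^s(\Sigma B(\bfZ/q))$.\end{lem}

\begin{proof}The composition $\SO\to\oU\to\SO$ is multiplication by $2$ on homotopy groups, so it is an isomorphism on $\pi_*^s(-)[1/2]$. As $x$ has odd order, it therefore comes from $\pi_n^s(\oU(r))$ for some $r$. By Lemma~\ref{james}, it lies in the image of $j(R)_*$. We have $S^1\wedge\CP^\infty_+\simeq S^1\vee\Sigma\CP^\infty$, and the restriction of $j(R)$ to $S^1$ is annihilated by $2$, so $x$ has a preimage $y'\in\pi_n^s(\Sigma\CP^\infty)$.

This group is finite since $n$ is even, so we may assume that $y'$ is annihilated by a power of the order $d$ of $x$. The map $B(\bfZ[1/d]/\bfZ)\to\CP^\infty$ is an isomorphism on homology modulo $d$, so $d$ acts invertibly on the stable homotopy groups of its cofibre. Hence $y'$ lifts to $\Sigma B(\bfZ[1/d]/\bfZ)$, and thus to $\Sigma B(\bfZ/q)$ for some power $q$ of $d$.\end{proof}

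The next lemma says that, away from $2$ and on a suspension, the map $j(g)_*$ in degree $n$ only depends on the $(k-1)$-skeleton. It rests on a comparison of the two infinite loop structures on $\SG$ in the metastable range (cf.\,\cite{BHS}).

\begin{lem}\label{half}Let $Z=\Sigma Z'$ be a suspension with $(k-1)$-skeleton $Z_0$, and let $y\in\pi_n^s(Z)$ have odd order. If $g\colon Z\to\SO$ satisfies $j(g)|_{Z_0}=0$, then $j(g)_*y=0$.\end{lem}

\begin{proof}The quotient $Q=Z/Z_0$ is the suspension of a $(k-2)$-connected space. We first show that the cokernel of $\pi_{2k}(Q)\to\pi^s_{2k}(Q)$ is annihilated by $2$. Put $L=\pi_k(Q)$, and define $\tau(a\otimes b)=(-1)^kb\otimes a$ on $L\otimes L$. The EHP sequence \cite[Ch.\,XII]{Whitehead} contains the exact segment
\[\pi_{2k}(Q)\overset{E}{\lra}\pi_{2k+1}(\Sigma Q)\overset{H}{\lra}L\otimes L\overset{P}{\lra}\pi_{2k-1}(Q),\]
where $P$ is the Whitehead product, up to sign. As $Q$ is itself a suspension, there is also a Hopf invariant $H'\colon\pi_{2k-1}(Q)\to L\otimes L$. The Hopf invariant of a Whitehead product of suspension classes is their graded commutator, so
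\[H'P=\pm(1+\tau)\quad\text{and}\quad H[Ea,Eb]=\pm(1-\tau)(a\otimes b).\]
By Freudenthal's theorem, every class in $\pi_{2k}^s(Q)$ comes from some $w\in\pi_{2k+1}(\Sigma Q)$. From $PH(w)=0$ we get $(1+\tau)H(w)=0$, and hence $H(2w)=(1-\tau)H(w)$. This equals $H(w')$ for a sum $w'$ of Whitehead products, which is stably trivial. So $2w-w'$ lies in the image of $E$, as claimed.

We may thus choose $z\in\pi_n(Q)$ that stabilises to the image of $2y$. By assumption, $J\circ g$ factors up to homotopy through a map $u\colon Q\to\SG$, and the class $u_*z\in\pi_n\SG=\pi_n\bfS$ equals $2j(g)_*y$. Now $\GO$ is the infinite loop space of a spectrum $\mathrm{g/o}$ \cite{BV}, so the composition $Q\to\SG\to\GO$ has an adjoint $\Sigma^\infty Q\to\mathrm{g/o}$. The image of $u_*z$ in $\pi_n(\GO)$ is the image of $2y$ under $\Sigma^\infty Z\to\Sigma^\infty Q\to\mathrm{g/o}$. This composition is null, being adjoint to $Z\to\SO\to\SG\to\GO$. Therefore $2j(g)_*y$ lies in $\im(J)$, which has order at most $2$. Since $y$ has odd order, $j(g)_*y=0$.\end{proof}

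\subsection{Spheres of odd order}
On a suspension, \eqref{susp} provides the equation in Proposition~\ref{criterion}(a) for \emph{every} change of framing, so the difficulty is now to exclude the unwanted ones. We do this by making them visible in the bordism of the fundamental group.

\begin{prop}\label{odd}Let $x_1,\dots,x_s\in\im(\lambda_*)\subset\pi_n\bfS$ have odd order. There are a simply connected space $Z$ with finite skeleta, maps $\gamma_1,\dots,\gamma_s\colon Z\to\SO$, a finite aspherical complex $B\Gamma$, and a class $m'\in\Ofr(Z\times B\Gamma)$ with the following properties, where $p\colon Z\times B\Gamma\to B\Gamma$ is the projection.
\begin{enumerate}
\item $\gamma_i\cdot m'=m'+x_i$ for all $i$, and $p_*m'=0$.
\item If $g\in[Z\times B\Gamma,F]$ is such that $p_*(g\cdot m')$ lies in the subgroup $\Ok\subset\Ok(B\Gamma)$, then $p_*(g\cdot m')$ is an integral linear combination of the $x_i$.
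\end{enumerate}
\end{prop}

\begin{proof}Apply Lemma~\ref{lens} to each $x_i$, and let $Z=\bigvee_i\Sigma B(\bfZ/q_i)$. Let $y\in\pi_n^s(Z)$ be the sum of the classes provided by the lemma, and let $\gamma_i\colon Z\to\SO$ be the map provided on the $i$th summand, extended by the constant map. Then $j(\gamma_i)_*y=x_i$. Moreover, $y$ has odd order, because the reduced homology of $Z$ is odd torsion.

Let $Z_0\subset Z$ be the $(k-1)$-skeleton, and let $\mathbf{D}$ be the $n$-fold suspension of the Spanier--Whitehead dual of $\Sigma^\infty Z_0$. This is a finite spectrum with cells of dimensions between $k+1$ and $n-2$. The duality class $\delta\in\pi_n(Z_0\wedge\mathbf{D})$ induces an isomorphism
\[[\Sigma^\infty Z_0,\bfS]\lra\pi_n\mathbf{D},\qquad u\longmapsto(u\wedge\id)_*\delta.\]
Attach $(n+1)$-cells to $\mathbf{D}$ along the images of the classes $j(\gamma_i)|_{Z_0}$. The result has cells of dimensions between $k+1$ and $2k+1$, so by Freudenthal's theorem it is the suspension spectrum of a $k$-connected finite complex $Y$. By the finite version of the Kan--Thurston theorem \cite{KT,Maunder}, there is a finite aspherical complex $B\Gamma$ with a homology isomorphism $B\Gamma\to Y$. This is a stable equivalence, so
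\begin{equation}\label{detector}\pi_n^s(B\Gamma)\cong[\Sigma^\infty Z_0,\bfS]\big/\big\langle j(\gamma_1)|_{Z_0},\dots,j(\gamma_s)|_{Z_0}\big\rangle.\end{equation}
For $g\in[Z,\SO]$, let $o(g)\in\pi_n^s(B\Gamma)$ be the class of $j(g)|_{Z_0}$.

Let $\delta'\in\pi_n^s(Z\wedge B\Gamma)$ be the image of $\delta$, and define
\[m'=y+\delta'\in\Ofr(Z\times B\Gamma)=\pi_n\bfS\oplus\pi_n^s(Z)\oplus\pi_n^s(B\Gamma)\oplus\pi_n^s(Z\wedge B\Gamma).\]
Clearly $p_*m'=0$. An element $g\in[Z,\SO]$ acts on $\Sigma^\infty Z_+\wedge B\Gamma_+$ through the first factor. As in \eqref{susp}, it restricts on $\Sigma^\infty Z$ to the map $(j(g),\id)\colon\Sigma^\infty Z\to\bfS\vee\Sigma^\infty Z$. Consequently,
\begin{equation}\label{action}g\cdot m'=m'+j(g)_*y+o(g).\end{equation}
As $o(\gamma_i)=0$, this proves (i).

Now let $g$ be as in (ii). The reduced homology of $Z_+\wedge B\Gamma$ vanishes in degrees $\le k$, so $g$ is pulled back from $Z$. The obstructions to lifting it from $F$ to $\SO$ lie in the groups $\oH^{i+1}(Z;\pi_i\SO)$. These vanish, since $Z$ has no reduced cohomology modulo $2$ and no reduced integral cohomology in even degrees. So we may regard $g$ as an element of $[Z,\SO]$, and \eqref{action} gives
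\[p_*(g\cdot m')=j(g)_*y+o(g).\]
By assumption, $o(g)$ therefore maps to zero in $\Ok(B\Gamma)$. Both $\Sigma^\infty B\Gamma$ and the cofibre of the unit $\bfS\to\mathrm{MO}\langle k\rangle$ are $k$-connected, so their smash product is $(n+1)$-connected. Hence $\pi_n^s(B\Gamma)\to\Ok(B\Gamma)$ is injective, and $o(g)=0$. By \eqref{detector} and \eqref{susp}, there are integers $a_i$ such that $g'=g\prod_i\gamma_i^{-a_i}$ satisfies $j(g')|_{Z_0}=0$. Lemma~\ref{half} shows that $j(g')_*y=0$, that is, $j(g)_*y=\sum_ia_ix_i$.\end{proof}

\subsection{Proof of the theorem}
By Lemma~\ref{necessary}, it suffices to realise every subgroup $A\subset\Theta_n$ whose odd part lies in $\Theta_n^J$, with the stated fundamental group if the odd part is trivial.

Choose framed classes $\bar x_1,\dots,\bar x_r$ of generators of the $2$-primary part of $A$. They have $2$-power order, as $\im(J)$ has order at most $2$. For the same reason, we can choose framed classes $x_1,\dots,x_s$ of odd order for generators of the odd part. These lie in $\im(\lambda_*)$, since this group contains $\im(J)$. Let $m_i=m_{\bar x_i}$ be given by Proposition~\ref{two}, and let $Z$, $B\Gamma$, $m'$ be given by Proposition~\ref{odd}. If $A$ is a $2$-group, take $Z$ and $B\Gamma$ to be points and $m'=0$. Set
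\[X=(BV)^r\times Z\times B\Gamma\quad\text{and}\quad m=m_1+\dots+m_r+m'\in\Ofr(X),\]
where $m_i$ is included along the $i$th factor and $m'$ along $Z\times B\Gamma$. The space $X$ has finite skeleta and fundamental group $\pi=V^r\times\Gamma$. We verify the two conditions of Proposition~\ref{criterion}.

For the generator with class $\bar x_i$, use the maps $\varphi$ and $\gamma$ of Proposition~\ref{two} on the $i$th factor. They send $m_i$ to $m_i+\bar x_i$, and by \eqref{projection} they fix the other summands of $m$. For the generator with class $x_i$, use the identity of $X$ and the map $\gamma_i$ of Proposition~\ref{odd}. This proves (a).

For (b), suppose that $c_*(g\cdot m)=\alpha_*c_*m+[\Sigma]$. The group $\Gamma$ is torsion free, so $V^r$ is the set of torsion elements of $\pi$ and $\alpha$ descends to an automorphism of $\Gamma$. Let $p\colon X\to B\Gamma$ be the projection. The class $p_*m=\sum_i\epsilon(m_i)$ lies in the coefficient group, so it is fixed by this automorphism. Pushing the equation forward to $B\Gamma$, we obtain
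\[[\Sigma]=p_*(g\cdot m)-p_*m=\sum_{i=1}^r\epsilon(g\cdot m_i-m_i)+p_*(g\cdot m').\]
The $i$th term of the sum is a multiple of $\bar x_i$ by Proposition~\ref{two}(ii). The equation also shows that $p_*(g\cdot m')$ lies in $\Ok$, so it is a linear combination of the $x_i$ by Proposition~\ref{odd}(ii). Thus $[\Sigma]$ lies in the image of $A$, and $\Sigma\in A$ by Lemma~\ref{injective}.

Proposition~\ref{criterion} now yields a connected stably parallelisable manifold $M$ with $I(M)=A$. Its fundamental group is $V^r\times\Gamma$, which is $V^r$ if $A$ is a $2$-group.\qed

\begin{nrem}\
\begin{enumerate}
\item We have $\Theta_{18}\cong\pi_{18}\bfS\cong\bfZ/8\oplus\bfZ/2$, generated by $\nu^*$ and $\eta\bar\mu$, with $\eta^2\eta^*=4\nu^*$ \cite{KM,Toda}. The subgroup generated by $\eta\bar\mu$ is not the inertia group of any simply connected manifold $M$. If $M$ is spin, then its spin structure is unique, and the connected sum with $\eta\bar\mu$ changes its $\alpha$-invariant in $\mathrm{KO}_{18}$, so $\eta\bar\mu\notin I(M)$. If $M$ is not spin, then $\Sq^2$ is nonzero on $\oH^{16}(M;\bfZ/2)$. In the Atiyah--Hirzebruch spectral sequence for the group $[M,\mathrm{PL}/\mathrm{O}]$ of concordance classes of smoothings, the differential $\oH^{16}(M;\Theta_{17})\to\oH^{18}(M;\Theta_{18})=\Theta_{18}$ then has image $\eta\cdot\Theta_{17}$, so $4\nu^*\in I(M)$.
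\item Two cases of the realisation problem are not addressed here. In even dimensions, we do not know whether every subgroup not contained in $\Theta_n^J$ is the inertia group of a manifold, which necessarily would not be stably parallelisable. In odd dimensions, the proof of Lemma~\ref{necessary} still applies, but our construction of diffeomorphisms does not, as it relies on Theorem~\ref{kreck}.
\end{enumerate}
\end{nrem}

\end{document}
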